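\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,dsfont}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathds{1}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\VTr}{\underline{Tr}}

\begin{document}

\title{\textbf{Periodic Lieb-Thirring optimizers from a single residue}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frank, Gontier and Lewin that the one-gap Lam\'e potentials optimize the one-dimensional periodic Lieb-Thirring inequality at $\gamma=3/2$. We obtain the resolvent below the spectrum from Taylor's formula for a cubic polynomial. The Riesz mean is then a coefficient in its expansion at infinity.
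\end{abstract}

\bigskip

The Lieb-Thirring inequality~\cite{LT} bounds the negative eigenvalues of a Schr\"odinger operator by an integral of the potential. Frank, Gontier and Lewin~\cite{FGL} considered its version per unit volume and conjectured that periodic potentials can be optimal. Their main theorem establishes this in dimension one at $\gamma=3/2$, for an explicit family of elliptic functions. In this paper we prove that theorem directly from the differential equation satisfied by the potential. Section~\ref{sec:periodic} sets up the periodic inequality and identifies its constant. The proof of optimality takes about one page and is given in Section~\ref{sec:1D}.

\section{The inequality per unit volume}\label{sec:periodic}

Assume that $\gamma\geq1/2$ if $d=1$, that $\gamma>0$ if $d=2$, and that $\gamma\geq0$ if $d\geq3$. We write $a_-=\max(0,-a)$, with $a_-^0=\1(a<0)$, and call $L_{\gamma,d}$ the smallest constant such that
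\begin{equation}\label{eq:LT}
\tr(-\Delta+v)_-^\gamma\leq L_{\gamma,d}\int_{\R^d}v_-^{\gamma+d/2}
\qquad\text{for all } v\in L^{\gamma+d/2}(\R^d,\R).
\end{equation}
This constant is finite; see~\cite{FLW} for proofs and history.

Now let $V\in L^{\gamma+d/2}_{\rm loc}(\R^d,\R)$ be periodic and put $H=-\Delta+V$. Let $C$ be an open period parallelepiped, $\fint$ the average over $C$, and $\Omega_n$ a block of $n\times\dots\times n$ cells. We write $S(\Omega)=\tr(H_\Omega)_-^\gamma$, where $H_\Omega$ is the Dirichlet realization on $\Omega$. The Riesz mean per unit volume has the standard equivalent definitions~\cite{RS,DIM}
\begin{equation}\label{eq:VTr}
\VTr H_-^\gamma=\lim_{n\to\infty}\frac{S(\Omega_n)}{|\Omega_n|}
=\frac{\tr(\1_C H_-^\gamma\1_C)}{|C|}=\int_\R E_-^\gamma\,\rd\mu(E),
\end{equation}
where $\mu(A):=|C|^{-1}\tr(\1_C\1_A(H)\1_C)$ is the density of states measure.

\begin{thm}[Inequality per unit volume {\cite[Thm.~1.1]{FGL}}]\label{thm:per}
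For all such $V$,
\begin{equation}\label{eq:LTper}
\VTr(-\Delta+V)_-^\gamma\leq L_{\gamma,d}\fint V_-^{\gamma+d/2},
\end{equation}
and $L_{\gamma,d}$ cannot be replaced by a smaller constant.
\end{thm}

We include a proof for completeness. The upper bound is obtained as in~\cite{FGL}. For sharpness, Dirichlet bracketing replaces the narrow-band asymptotics used there.

\begin{proof}
The min-max principle and~\eqref{eq:LT} for $v=V\1_{\Omega_n}$ give
$$n^dS(C)\leq S(\Omega_n)\leq n^dL_{\gamma,d}\int_CV_-^{\gamma+d/2}.$$
Dividing by $n^d$ and letting $n\to\infty$ yields both~\eqref{eq:LTper} and $S(C)\leq|C|\VTr H_-^\gamma$.

Suppose that~\eqref{eq:LTper} holds with a constant $L$. Given $v\in L^{\gamma+d/2}(\R^d,\R)$, restrict it to $C=(-R,R)^d$ and extend periodically. Then $S(C)\leq L\int_{\R^d}v_-^{\gamma+d/2}$. Since $C_c^\infty(\R^d)$ is a form core, each negative eigenvalue of $-\Delta+v$ is the limit of the corresponding Dirichlet eigenvalue as $R\to\infty$. Hence~\eqref{eq:LT} holds with $L$, and $L\geq L_{\gamma,d}$.
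\end{proof}

\section{The Lam\'e potential at $\gamma=3/2$}\label{sec:1D}

From now on $d=1$. Lieb and Thirring~\cite{LT} deduced from the trace formulas for the Korteweg-de Vries (KdV) equation that
\begin{equation}\label{eq:316}
L_{3/2,1}=\frac3{16}.
\end{equation}
An elementary proof is in~\cite{BL}. The optimizers with finitely many eigenvalues are the KdV multi-solitons~\cite{FGL2}, and the following result provides periodic ones.

\begin{thm}[Optimality of the Lam\'e potential {\cite[Thm.~2.1]{FGL}}]\label{thm:1D}
Let $0<k<1$. Denote by $\sn(\cdot|k)$ the Jacobi sine and by $K(k)$ the complete elliptic integral of the first kind, both of modulus $k$. Then
$$V_k(x)=2k^2\sn(x|k)^2-1-k^2$$
has minimal period $2K(k)$ and satisfies
\begin{equation}\label{eq:main}
\VTr(-\Delta+V_k)_-^{3/2}=\frac3{16}\fint (V_k)_-^2.
\end{equation}
By~\eqref{eq:316}, it therefore gives equality in~\eqref{eq:LTper} for $\gamma=3/2$.
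\end{thm}

The proof in~\cite[Sec.~2 and App.~B]{FGL} constructs the Bloch waves from the Weierstrass functions $\sigma$, $\zeta$ and $\wp$. It uses addition formulas and Legendre's relation to find the bands, the dispersion relation and the density of states. After a conversion to Jacobi functions, the two sides of~\eqref{eq:main} are integrated separately. We need none of these steps. We solve the Schr\"odinger equation only \emph{below} the spectrum, where the solutions are positive and can be checked in one line. We do not compute the density of $\mu$, and we evaluate no integral over the band.

The tools are classical. The solutions~\eqref{eq:psi} come from Hermite's method of recovering two solutions from their product~\cite[\S23.7]{WW}. The resulting formula for the diagonal of the resolvent is well known in finite-gap theory~\cite{NMPZ}, and the presence of a single gap goes back to Ince~\cite{Ince}. Gelfand and Dikii~\cite{GD} showed that the KdV densities appear when this diagonal is expanded at infinity. Grosset and Veselov~\cite{GV} used the corresponding expansion to compute Lam\'e densities of states. The closest precedent for our second step is in the theory of soliton gases. There a moment formula of the same form as~\eqref{eq:main} is derived by expanding the quasimomentum, in a limit of infinitely many bands; see El~\cite{El} and~\cite[Eq.~(2.14)]{CERT}.

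None of these results is assumed below. Besides Cauchy's formula, we use three textbook facts: the expression of a Green's function through two decaying solutions, Stieltjes inversion (for both, see~\cite{Teschl}), and Mercer's theorem that a nonnegative operator with a continuous kernel on a compact interval has trace equal to the integral of the diagonal.

\begin{proof}
The function $\sn$ is real-analytic with values in $[-1,1]$ and solves $(\sn')^2=(1-\sn^2)(1-k^2\sn^2)$. It changes sign under translation by $2K(k)$ and its real zeros are $2K(k)\Z$~\cite[Chap.~XXII]{WW}. This gives the minimal period. Set
$$s(x)=k^2\sn(x|k)^2,\qquad b=1+k^2,\qquad c=\fint s,$$
and
$$P(t)=t(t-k^2)(t-1)=t^3-bt^2+k^2t.$$
Then $0\leq s\leq k^2$, so that $V:=V_k=2s-b$ satisfies $-2<V<0$. The differential equation and its derivative read
\begin{equation}\label{eq:ODE}
(s')^2=4P(s),\qquad s''=2P'(s).
\end{equation}

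\medskip
\noindent\textbf{The resolvent.} Fix a real $t>2$, so that $H+t$ is positive and invertible, and let
\begin{equation}\label{eq:psi}
\psi_\pm(x)=\sqrt{t-s(x)}\,\exp\left(\pm\int_0^x\frac{\sqrt{P(t)}}{t-s(y)}\,\rd y\right),
\qquad
w_\pm:=\frac{\psi_\pm'}{\psi_\pm}=\frac{\pm\sqrt{P(t)}-s'/2}{t-s}.
\end{equation}
By~\eqref{eq:ODE} and Taylor's formula for the monic cubic $P$,
\begin{align*}
\frac{\psi_\pm''}{\psi_\pm}=w_\pm'+w_\pm^2
&=\frac{P(t)-\frac14(s')^2-\frac12s''\,(t-s)}{(t-s)^2}\\
&=\frac{P(t)-P(s)-P'(s)(t-s)}{(t-s)^2}
=\frac{P''(s)}2+t-s=V+t.
\end{align*}
These two solutions have product $t-s$ and Wronskian $\psi_+\psi_-(w_+-w_-)=2\sqrt{P(t)}$, and $\psi_\pm$ decays exponentially at $\mp\infty$. Thus $(H+t)^{-1}$ has the continuous kernel
$$\frac{\psi_+(\min(x,y))\,\psi_-(\max(x,y))}{2\sqrt{P(t)}}.$$
Averaging the diagonal over a period, we obtain from Mercer's theorem
\begin{equation}\label{eq:F}
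F(t):=\int_\R\frac{\rd\mu(E)}{E+t}=\frac{t-c}{2\sqrt{P(t)}},\qquad t>2.
\end{equation}

\medskip
\noindent\textbf{The residue.} Multiplication by $t^{3/2}$ removes the branch points at $0$ and $\infty$:
\begin{equation}\label{eq:Phi}
t^{3/2}F(t)=\Phi(t):=\frac{t(t-c)}{2\sqrt{(t-k^2)(t-1)}}.
\end{equation}
With the square root that behaves like $t$ at infinity, $\Phi$ is holomorphic on $\C\setminus[k^2,1]$ and real on $\R\setminus[k^2,1]$. Since $\mu$ is supported in $[-2,\infty)$, identity~\eqref{eq:Phi} extends analytically to $\C\setminus(-\infty,2]$, with the principal branch of $t^{3/2}$. Consequently $\operatorname{Im}F(t+i\varepsilon)\to0$ as $\varepsilon\downarrow0$, locally uniformly for $t\in(0,\infty)\setminus[k^2,1]$. By Stieltjes inversion, $\mu$ is supported in $[-1,-k^2]\cup[0,\infty)$.

Let $\Gamma$ be a positively oriented circle in $\{\operatorname{Re}t>0\}$ enclosing $[k^2,1]$. For $E$ in the support of $\mu$, the point $-E$ lies inside $\Gamma$ if $E<0$ and outside if $E\geq0$. In both cases,
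$$E_-^{3/2}=\frac1{2\pi i}\oint_\Gamma\frac{t^{3/2}}{E+t}\,\rd t.$$
The integrand is bounded by a constant times $(E+3)^{-1}$, which is $\mu$-integrable by~\eqref{eq:F}. Fubini's theorem therefore gives $\VTr H_-^{3/2}=(2\pi i)^{-1}\oint_\Gamma\Phi(t)\,\rd t$. As $\Phi$ is holomorphic outside $\Gamma$, this is the coefficient of $1/t$ in its expansion at infinity,
$$\Phi(t)=\frac{t-c}2\left(1-\frac bt+\frac{k^2}{t^2}\right)^{-1/2}
=\frac{t-c}2\left(1+\frac b{2t}+\frac{3b^2-4k^2}{8t^2}+O(t^{-3})\right).$$
Hence
\begin{equation}\label{eq:left}
16\,\VTr H_-^{3/2}=3b^2-4k^2-4bc.
\end{equation}

\medskip
\noindent\textbf{The potential term.} By~\eqref{eq:ODE},
$$3V^2-V''=3(2s-b)^2-4(3s^2-2bs+k^2)=3b^2-4k^2-4bs.$$
Since $\fint V''=0$, the right side of~\eqref{eq:left} equals $3\fint V^2$. This is~\eqref{eq:main}, because $V<0$.
\end{proof}

The proof shows the role of the additive constant $-1-k^2$ in $V_k$. It places the smallest root of $P$ at the origin, where the branch point of the resolvent cancels that of $t^{3/2}$. Only the cut $[k^2,1]$ remains, and the contour can be moved to infinity.

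\end{document}
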